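\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\y}{\mathbf{y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{deff}{Definition}
\newtheorem*{ques}{Question}

\begin{document}

\title{Small universal sets in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $u_k(G)$ be the least size of a subset of $G$ that contains a translate of every set of at most $k$ elements. Alon, Bukh and Sudakov asked whether $u_k(G) \leqs c(k)|G|^{1-1/k}$, and whether $c(k)$ can be taken independent of $k$. We settle the first open case, $k=3$, for all finite groups, and we answer both questions for solvable groups and all $k$. For each $k \geqs 4$ we prove the bound unless $G$ has a large composition factor in one of finitely many families of Lie type. When $k=4$, the only such family is ${}^2G_2(q)$.
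\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and let $k$ be a positive integer. A subset $U$ of $G$ is \emph{$k$-universal} if for all $g_1,\ldots,g_k \in G$ there exists $x \in G$ such that $xg_i \in U$ for every $i$. Equivalently, any $k$ right translates of $U$ have a common element. We write $u_k(G)$ for the least size of a $k$-universal set. Every tuple in $G^k$ is a translate of a tuple with entries in $U$, so
\[
u_k(G) \geqs |G|^{1-1/k}.
\]

A set $U$ is $2$-universal precisely when $G = U^{-1}U$. In this case the lower bound is sharp up to a constant factor, by a theorem of Finkelstein, Kleitman and Leighton \cite{FKL} and, independently, Kozma and Lev \cite{KoL}. Both proofs use the classification of finite simple groups to find a large subgroup. Alon, Bukh and Sudakov \cite{ABS} introduced $k$-universal sets for general $k$ and applied them to a problem of Erd\H{o}s and Newman on additive bases. They have since been studied in connection with sumsets \cite{SS,Shk}. The following question is posed in \cite[Section 1]{ABS}, where it is noted that the proofs for $k=2$ do not seem to extend to $k \geqs 3$.

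\begin{ques}
For each $k \geqs 2$, is there a constant $c(k)$ such that $u_k(G) \leqs c(k)|G|^{1-1/k}$ for every finite group $G$? If so, can $c(k)$ be bounded independently of $k$?
\end{ques}

As far as we know, the best previous results are those of \cite{ABS}. A random construction gives $u_k(G) \leqs 36|G|^{1-1/k}(\log|G|)^{1/k}$ in general. The logarithm is removed there for cyclic groups with $c(k)=72$, for abelian groups with $c(k)=8^{k-1}k$, and for symmetric groups with $c(k)=(3k+1)!$. Our first result settles the case $k=3$.

\begin{theorem}\label{t:three}
There is an absolute constant $c$ such that $u_3(G) \leqs c|G|^{2/3}$ for every finite group $G$.
\end{theorem}

For larger $k$ our argument leaves out some simple groups, and it is convenient to name them.

\begin{deff}
A finite simple group is \emph{$k$-critical} if it appears in Table \ref{tab:crit} for the given value of $k$.
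\end{deff}

\begin{table}[h]
\[
\begin{array}{ll} \hline
k & \mbox{$k$-critical groups} \\ \hline
2,\,3 & \mbox{none} \\
4 & {}^2G_2(q),\; q \geqs 27 \\
k \geqs 5 & {\rm U}_n(q),\; 3 \leqs n < 4k \\
 & {\rm P\Omega}_n^{\epsilon}(q),\; 7 \leqs n < 4k \\
 & \mbox{exceptional groups of Lie type other than ${}^2B_2(q)$} \\ \hline
\end{array}
\]
\caption{The critical simple groups}
\label{tab:crit}
\end{table}

\begin{theorem}\label{t:main}
For each $k \geqs 2$ there is a constant $c(k)$ with the following property. If $G$ is a finite group and every $k$-critical composition factor of $G$ has order at most $|G|^{1/(3k)}$, then
\[
u_k(G) \leqs c(k)|G|^{1-1/k}.
\]
\end{theorem}

For solvable groups we can answer both parts of the question. The existence of a constant independent of $k$ appears to be new even for abelian groups.

\begin{theorem}\label{t:sol}
If $G$ is a finite solvable group, then $u_k(G) \leqs 10^8\,|G|^{1-1/k}$ for all $k \geqs 1$.
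\end{theorem}

The proofs also yield the following.

\begin{corol}\label{c:lin}
If $G = {\rm GL}_n(q)$, ${\rm SL}_n(q)$ or ${\rm Sp}_n(q)$, then $u_k(G) \leqs 64k\,|G|^{1-1/k}$ for all $k$.
\end{corol}

\begin{corol}\label{c:field}
For all $k$ and $m$ there is a constant $c(k,m)$ such that $u_k(G) \leqs c(k,m)|G|^{1-1/k}$ whenever every composition factor of $G$ of Lie type is defined over a field of size at most $m$.
\end{corol}

We do not answer the question in full. Its first part remains open for groups with a large critical composition factor, and its second part remains open for nonsolvable groups (see Section \ref{s:rest}). Theorems \ref{t:three} and \ref{t:main} rely on the classification of finite simple groups, while Theorem \ref{t:sol} does not. We have not tried to optimize any constants.

Our main tool comes from the work of Burness and Guralnick \cite{BG} on base sizes. They exploit the fact that a subgroup $H$ of a normal subgroup $N$ of $G$ with $|H|^2>|N|$ meets every $G$-conjugate of itself nontrivially, no matter how $G$ acts on $N$ \cite[Lemma 3.2]{BG}. In \cite{BG} this is an obstruction, and we turn it into a construction. Take $N$ to be a module $V$, and choose $k$ subspaces whose indices have product less than $|V|$. Then any translates of these subspaces share a nonzero vector. Replacing the subspaces by boxes, as in Dirichlet's approximation theorem, allows the $k$ densities to be prescribed freely. In this way the index of a vector stabilizer can be shared among the $k$ elements $g_i$. By contrast, the reduction to a subgroup in \cite[Lemma 2.2]{ABS} charges the whole index to one element, and so needs a subgroup of index at most $|G|^{1/k}$.

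We also borrow from \cite{ABS} the notion of a universal tuple (which is inspired by \cite{KoL}), the construction for cyclic groups, and the basic random argument. Intersections of hyperplanes already appear in \cite{ABS}, where they are combined with Singer cycles to treat cyclic groups.

\medskip

\noindent \textbf{Organization.} Section \ref{s:gen} introduces divisible groups and collects the general lemmas. In Section \ref{s:simple} we treat the simple groups that can be handled for every $k$, and in Section \ref{s:four} we deal with the others for $k \leqs 4$. Theorems \ref{t:three} and \ref{t:main} and the two corollaries are deduced in Section \ref{s:proofs}. Theorem \ref{t:sol} is proved in Section \ref{s:sol}, and Section \ref{s:rest} discusses the cases that remain.

\medskip

\noindent \textbf{Notation.} Groups act on the right and logarithms are natural unless a base is shown. If $X$ is a subset of a finite set $\Omega$ that is clear from the context, then $\delta(X)=|X|/|\Omega|$ is its density. The cyclic group of order $n$ is $C_n$, and simple groups are named as in \cite{KL}. From now on $k \geqs 2$, since $u_1(G)=1$.

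\section{Some general lemmas}\label{s:gen}

\begin{defn}\label{d:div}
Let $G$ be a finite group and let $C \geqs 1$.
\begin{itemize}
\item[(i)] A tuple $(U_1,\ldots,U_k)$ of subsets of $G$ is \emph{universal} if for all $g_1,\ldots,g_k \in G$ there exists $x \in G$ with $xg_i \in U_i$ for all $i$. It is \emph{weakly universal} if this holds after a suitable reordering of the $g_i$.
\item[(ii)] Let $\y=(y_1,\ldots,y_k)$ have real entries $y_i \geqs 1$. We call $\y$ a \emph{distribution} of the number $y_1\cdots y_k$. A universal tuple \emph{realizes $\y$ with error $C$} if $\delta(U_i) \leqs C/y_i$ for all $i$.
\item[(iii)] For $H \leqs G$, the pair $(G,H)$ is \emph{$(k,C)$-divisible} if every distribution of $|G:H|$ is realized with error $C$ by a tuple with $HU_i=U_i$ for all $i$. We say that $G$ is $(k,C)$-divisible if $(G,1)$ is.
\end{itemize}
\end{defn}

If $H$ is normal in $G$, then $(G,H)$ is $(k,C)$-divisible if and only if $G/H$ is. The union of the sets in a weakly universal tuple is $k$-universal.

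\begin{lem}\label{l:basic}
Every finite group $G$ is $(k,|G|)$-divisible. If $G$ is $(k,C)$-divisible, then the following hold.
\begin{itemize}
\item[{\rm (i)}] $u_k(G) \leqs Ck|G|^{1-1/k}$.
\item[{\rm (ii)}] If $K \geqs 1$, then any distribution of a number at most $K|G|$ is realized with error $CK$.
\item[{\rm (iii)}] If $N$ is normal in $G$, then $G/N$ is $(k,C|N|)$-divisible.
\item[{\rm (iv)}] $G$ is $(l,C)$-divisible for $2 \leqs l \leqs k$.
\end{itemize}
\end{lem}

\begin{proof}
For the first claim take $U_i=G$. For (i), realize $y_i=|G|^{1/k}$ and take the union. In (ii), the numbers $\max\{1,y_i/K\}$ have product at most $|G|$, so increasing one of them gives a distribution of $|G|$. For (iii), apply (ii) with $K=1$ and take images in $G/N$, which multiplies densities by at most $|N|$. For (iv), put $y_{l+1}=\cdots=y_k=1$.
\end{proof}

Let $H \leqs G$ and fix a set $R$ of representatives of the cosets $Hg$. For $V \subseteq H$ and $W=HW \subseteq G$, define $V*W=V(R \cap W)$. Then $\delta(V*W)=\delta(V)\delta(W)$, where $\delta(V)$ is the density in $H$.

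\begin{lem}\label{l:glue}
Let $(V_1,\ldots,V_k)$ be universal in $H$ and let $W_i=HW_i \subseteq G$. If $xg_i \in W_i$ for all $i$, then there exists $h \in H$ with $hxg_i \in V_i*W_i$ for all $i$. In particular, if $(W_i)$ is universal or weakly universal, then so is $(V_i*W_i)$.
\end{lem}

\begin{proof}
Write $xg_i=h_ir_i$ with $h_i \in H$ and $r_i \in R \cap W_i$, and choose $h$ with $hh_i \in V_i$ for all $i$.
\end{proof}

For any $H \leqs G$ and any $i$, the tuple with $W_i=H$ and $W_{i'}=G$ for $i' \ne i$ is universal, since we may take $x=g_i^{-1}$. When we use this tuple, we say that the pair $(G,H)$ is \emph{charged to $i$}. The next lemma extends \cite[Lemma 2.2]{ABS}. Its main feature is that the error does not grow with the length of the chain.

\begin{lem}\label{l:chain}
Let $G=G_0 \geqs G_1 \geqs \cdots \geqs G_m=1$, set $n_j=|G_{j-1}:G_j|$ and let $J \subseteq \{1,\ldots,m\}$. Put $D=\prod_{j \in J}n_j$. Assume that $(G_{j-1},G_j)$ is $(k,C)$-divisible for $j \in J$, and that $n_j^{k-1} \leqs D$ for $j \notin J$. Then $G$ is $(k,C^2)$-divisible, and it is $(k,C)$-divisible if $|J|=1$.
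\end{lem}

\begin{proof}
Let $\y$ be a distribution of $|G|$. We choose a universal tuple for each pair in the chain and then combine them by Lemma \ref{l:glue}, so that the densities multiply.

First take the indices $j \notin J$ one at a time. When $j$ is reached, the entries of the current vector have product at least $n_jD \geqs n_j^k$, so some entry is at least $n_j$. Divide that entry by $n_j$ and charge $(G_{j-1},G_j)$ to it. This introduces no error, and at the end we are left with a distribution $\y'$ of $D$.

Cut $[0,\log D]$ into consecutive intervals $I_i$ of lengths $\log y_i'$, and also into consecutive intervals $L_j$ of lengths $\log n_j$ for $j \in J$. Let $\log y_{ij}$ be the length of $I_i \cap L_j$. Then $(y_{1j},\ldots,y_{kj})$ is a distribution of $n_j$, and $\prod_j y_{ij}=y_i'$. If $L_j \subseteq I_i$ for some $i$, charge the $j$th pair to $i$. Otherwise realize $(y_{1j},\ldots,y_{kj})$ with error $C$, enlarging the $i$th set to $G_{j-1}$ whenever $y_{ij}=1$. In coordinate $i$, a factor $C$ is lost only when an endpoint of $I_i$ is interior to $L_j$. This happens for at most $\min\{2,|J|\}$ values of $j$.
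\end{proof}

The following lemma and its proof are taken from \cite[Theorem 2.1]{ABS}. We include the details because we also need the weakly universal case.

\begin{lem}\label{l:cyc}
\begin{itemize}
\item[{\rm (i)}] Let $n \leqs n'<2n$. If $(W_i)$ is a (weakly) universal tuple in $C_{n'}$, then $C_n$ has a (weakly) universal tuple $(W_i')$ with $\delta(W_i') \leqs 4\delta(W_i)$.
\item[{\rm (ii)}] Every finite cyclic group is $(k,8)$-divisible.
\end{itemize}
\end{lem}

\begin{proof}
For (i), let $W_i'$ consist of the residues modulo $n$ of those integers in $[0,2n')$ whose residue modulo $n'$ lies in $W_i$. Then $|W_i'| \leqs 2|W_i|$. Represent the $g_i$ by integers in $[0,n)$ and choose $x \in [0,n')$ that works for these integers modulo $n'$. Since $x+g_i<2n'$, the same $x$ works modulo $n$.

For (ii), let $\y$ be a distribution of $n$ and set $a_i=\lceil \log_2(y_1\cdots y_i) \rceil$, with $a_0=0$. Then $n'=2^{a_k}$ satisfies $n \leqs n'<2n$. The group $C_{n'}$ has a chain of subgroups with successive indices $2^{a_i-a_{i-1}} \geqs y_i/2$. Charge the $i$th pair to $i$, and apply Lemma \ref{l:glue} and part (i).
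\end{proof}

Applying Lemma \ref{l:chain} to a composition series gives the following.

\begin{cor}\label{c:comp}
If every composition factor of $G$ is $(k,C)$-divisible, then $G$ is $(k,C^2)$-divisible. In particular, finite solvable groups are $(k,64)$-divisible.
\end{cor}

Let a group $\Gamma$ act on a set $\Omega$. We call a tuple $(X_1,\ldots,X_k)$ of subsets of $\Omega$ \emph{$\Gamma$-intersecting} if $\bigcap_i X_i\gamma_i \ne \emptyset$ for all $\gamma_i \in \Gamma$. If $\Gamma$ is transitive and $\omega \in \Omega$, then this says exactly that the sets $\{g \in \Gamma : \omega g \in X_i\}$ form a universal tuple. We now come to the counting lemma described in the introduction.

\begin{lem}\label{l:key}
Let $V=\F_p^d$ with $p$ prime, and let $z_1,\ldots,z_k \geqs 1$ be real numbers with $z_1\cdots z_k<|V|$. Then $\Omega=V \setminus \{0\}$ has a ${\rm GL}(V)$-intersecting tuple $(X_1,\ldots,X_k)$ with $\delta(X_i) \leqs 6/z_i$ for all $i$.
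\end{lem}

\begin{proof}
Fix $i$ and set $a=\lfloor \log_p z_i \rfloor$ and $b=\lfloor z_i/p^a \rfloor$. Then $a<d$, $1 \leqs b<p$ and $p^ab \leqs z_i \leqs 2p^ab$. Split $\{0,\ldots,p-1\}$ into at most $b$ intervals, each of size at most $\lceil p/b \rceil$. Partition $V$ into cells according to the first $a$ coordinates and the interval that contains the next coordinate. This partition $\mathcal{P}_i$ has at most $z_i$ cells. Let $D_i$ be the set of differences of two vectors in a common cell. Then
\[
|D_i| \leqs (2\lceil p/b \rceil-1)p^{d-a-1} \leqs 3p^{d-a}/b \leqs 6|V|/z_i,
\]
so $X_i=D_i \setminus \{0\}$ has density at most $6/z_i$ in $\Omega$.

Let $\gamma_1,\ldots,\gamma_k \in {\rm GL}(V)$. The common refinement of the partitions $\mathcal{P}_i\gamma_i$ has at most $z_1\cdots z_k<|V|$ cells, so one of its cells contains two distinct vectors $u$ and $w$. Then $u-w \in X_i\gamma_i$ for all $i$.
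\end{proof}

\begin{cor}\label{c:trans}
If $G$ acts linearly on a finite vector space and is transitive on the nonzero vectors, then $(G,G_v)$ is $(k,6)$-divisible for each nonzero vector $v$.
\end{cor}

\begin{proof}
Apply Lemma \ref{l:key} over the prime field to a distribution of $|G:G_v|=|V|-1$.
\end{proof}

Our last general lemma allows for several orbits, and for densities that are correct only up to a bounded factor.

\begin{lem}\label{l:orb}
Let $\Gamma$ act transitively on a finite set $\Omega$. Suppose that $G$ acts on $\Omega$ through a homomorphism to $\Gamma$, that $G$ has $t$ orbits, and that all point stabilizers in $G$ are $(k,C)$-divisible. Let $\y$ be a distribution of $|G|$ and let $K \geqs 1$. Assume there is a $\Gamma$-intersecting tuple $(X_1,\ldots,X_k)$ and there are real numbers $z_i$ with
\[
1 \leqs z_i \leqs y_i, \qquad \delta(X_i) \leqs K/z_i, \qquad z_1\cdots z_k \geqs |\Omega|/K.
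\]
Then $\y$ is realized in $G$ with error $tCK^2$.
\end{lem}

\begin{proof}
Let $\Omega_1,\ldots,\Omega_t$ be the orbits of $G$, choose $\omega_j \in \Omega_j$ and let $H_j$ be its stabilizer in $G$. The average of $\sum_j |X_i\gamma \cap \Omega_j|/|\Omega_j|$ over $\gamma \in \Gamma$ is $t\delta(X_i)$. Replacing each $X_i$ by a translate, we may therefore assume that the sets $W_{ij}=\{g \in G : \omega_jg \in X_i\}$ satisfy $\sum_j \delta(W_{ij}) \leqs tK/z_i$. Note that $H_jW_{ij}=W_{ij}$.

We have $\prod_i (y_i/z_i) \leqs K|G|/|\Omega| \leqs K|H_j|$. By Lemma \ref{l:basic}(ii), $H_j$ has a universal tuple $(V_{1j},\ldots,V_{kj})$ with $\delta(V_{ij}) \leqs CKz_i/y_i$. Put $U_i=\bigcup_j V_{ij}*W_{ij}$, so $\delta(U_i) \leqs tCK^2/y_i$.

Given $g_1,\ldots,g_k \in G$, choose a point of $\bigcap_i X_ig_i^{-1}$ and write it as $\omega_jx$ with $x \in G$. Then $xg_i \in W_{ij}$ for all $i$, and Lemma \ref{l:glue} provides $h \in H_j$ with $hxg_i \in U_i$ for all $i$.
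\end{proof}

\section{Simple groups}\label{s:simple}

In this section $k$ is arbitrary. For a group of Lie type over $\F_q$, we write $p$ for the characteristic.

\begin{prop}\label{p:lin}
The groups ${\rm GL}_n(q)$, ${\rm SL}_n(q)$ and ${\rm Sp}_n(q)$ are $(k,64)$-divisible.
\end{prop}

\begin{proof}
Let $G_0={\rm SL}(V)$ or ${\rm Sp}(V)$ and set $m=n-1$ or $n/2$, respectively. Choose linearly independent vectors $v_1,\ldots,v_m$, spanning a totally isotropic subspace in the symplectic case, and put $V_j=\langle v_1,\ldots,v_j \rangle$. For $1 \leqs j \leqs m$, let $G_j$ be the stabilizer in $G_{j-1}$ of the coset $v_j+V_{j-1}$.

The group $G_{j-1}$ induces ${\rm SL}(V/V_{j-1})$ or ${\rm Sp}(V_{j-1}^{\perp}/V_{j-1})$, so it is transitive on the nonzero vectors of this space, whose dimension is at least $2$. By Corollary \ref{c:trans}, $(G_{j-1},G_j)$ is $(k,6)$-divisible. Now $G_m$ is a $p$-group, and we continue the chain with a composition series of $G_m$. For ${\rm GL}(V)$ we add one pair with cyclic quotient at the top. Every pair in the resulting chain is $(k,8)$-divisible, so Lemma \ref{l:chain} applies.
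\end{proof}

\begin{prop}\label{p:suz}
There is an absolute constant $C$ such that every simple group ${}^2B_2(q)$ is $(k,C)$-divisible.
\end{prop}

\begin{proof}
Let $T={}^2B_2(q)$, so $q=2^{2m+1}$ and $|T|=q^2(q^2+1)(q-1)$. We use the standard realization of $T$ on $V=\F_q^4$ (see \cite{Lu1}). Here $T$ has two orbits on $1$-spaces, of sizes $q^2+1$ and $q(q^2+1)$, and each orbit contains a coordinate axis. Moreover, $T$ contains the matrices
\[
{\rm diag}(\lambda^{1+2^m},\lambda^{2^m},\lambda^{-2^m},\lambda^{-1-2^m}), \qquad \lambda \in \F_q^{\times}.
\]
Each exponent is prime to $q-1$, so these matrices are transitive on the nonzero vectors of each axis. Hence $T$ has two orbits on $\Omega=V \setminus \{0\}$, with stabilizers of orders $q^2$ and $q$. These $2$-groups are $(k,64)$-divisible.

Let $\y$ be a distribution of $|T|$. Since $|T|>|\Omega|$, there is a distribution $(z_i)$ of $|\Omega|$ with $z_i \leqs y_i$. Apply Lemma \ref{l:key} and then Lemma \ref{l:orb}, with $\Gamma$ the general linear group of $V$ over $\F_2$, $t=2$ and $K=6$.
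\end{proof}

\begin{prop}\label{p:big}
Let $T$ be a simple classical group whose natural module has dimension $n \geqs 4k$. Then $T$ is $(k,64)$-divisible.
\end{prop}

\begin{proof}
Let $V$ be the natural module, defined over $\F_{q^u}$, where $u=2$ for unitary groups and $u=1$ otherwise. Take a maximal chain $V_1<\cdots<V_m$ of nonzero totally singular subspaces (arbitrary subspaces in the linear case). Let $T_j$ be the stabilizer of $V_1,\ldots,V_j$ in $T=T_0$. Then $|T_{j-1}:T_j| \leqs q^{un}$, and $B=T_m$ is a Borel subgroup. Thus $B$ is solvable and contains a Sylow $p$-subgroup of $T$.

By the order formulae, $|B| \geqs q^{n(n-1)/2}$ for unitary groups and $|B| \geqs q^{n(n-2)/4}$ in all other cases. Since $n \geqs 4k$, we get $|B| \geqs q^{un(k-1)}$. Now apply Lemma \ref{l:chain} to the chain $T_0 \geqs \cdots \geqs T_m \geqs 1$, with $J$ consisting of the last pair only.
\end{proof}

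\begin{thm}\label{t:all}
For each $k$ there is a constant $C(k)$ such that every finite simple group is $(k,C(k))$-divisible, with the possible exception of the unitary and orthogonal groups of dimension less than $4k$ and the exceptional groups of Lie type other than ${}^2B_2(q)$.
\end{thm}

\begin{proof}
Cyclic groups are covered by Lemma \ref{l:cyc}, and any finite collection of groups (such as the sporadic groups) by Lemma \ref{l:basic}. Choose $n_0=n_0(k)$ so that $n^{k-1} \leqs |A_{n-1}|$ for all $n>n_0$. By induction and the case $|J|=1$ of Lemma \ref{l:chain}, every alternating group is $(k,|A_{n_0}|)$-divisible.

By Proposition \ref{p:lin} and Lemma \ref{l:basic}(iii), ${\rm L}_n(q)$ is $(k,64n)$-divisible and ${\rm PSp}_n(q)$ is $(k,128)$-divisible. We use this for $n<4k$, and Proposition \ref{p:big} for $n \geqs 4k$. The Suzuki groups are covered by Proposition \ref{p:suz}.
\end{proof}

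\section{$k \leqs 4$}\label{s:four}

In this section $C$ denotes an absolute constant, which may change from one statement to the next. We may ignore finitely many groups, so we assume that each group of Lie type has its usual $BN$-pair (see \cite{Car}).

\begin{prop}\label{p:u3}
Every simple group ${\rm U}_3(q)$ is $(4,C)$-divisible.
\end{prop}

\begin{proof}
By Lemma \ref{l:basic}(iii), it suffices to treat $G={\rm SU}_3(q)$. View the natural module $V$ as a $6$-dimensional space over $\F_q$. Let $\Omega$ be its set of $1$-dimensional $\F_q$-subspaces and let $\Gamma={\rm GL}_6(q)$.

The group $G$ is transitive on the nonzero vectors of any given norm. Scaling a vector by an element of $\F_q^{\times}$ multiplies its norm by a square, so $G$ has at most three orbits on $\Omega$. The stabilizer of $\F_qv$ is solvable if $v$ is singular. Otherwise it is an extension of $G_v \cong {\rm SL}_2(q)$ by a cyclic group. In both cases it is $(4,64^2)$-divisible, by Corollary \ref{c:comp}, Proposition \ref{p:lin} and Lemma \ref{l:chain}.

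Let $\y$ be a distribution of $|G|$ and note that $|G| \geqs q^8/2$. Five times in succession, divide a largest entry by $q/2$. Before each division the entries have product at least $(q^8/2)(q/2)^{-4} \geqs (q/2)^4$, so they all remain at least $1$. We obtain integers $a_i \geqs 0$ with sum $5$ such that $z_i=(q/2)^{a_i} \leqs y_i$.

Let $X_i$ be the set of points in an $\F_q$-subspace of codimension $a_i$. The codimensions have sum less than $6$, so $(X_i)$ is $\Gamma$-intersecting. In addition, $\delta(X_i) \leqs q^{-a_i} \leqs 1/z_i$ and $\prod_i z_i=q^5/32 \geqs |\Omega|/64$. Now apply Lemma \ref{l:orb} with $K=64$.
\end{proof}

Next we share the index of a minimal parabolic subgroup between two coordinates. The factorization of $T$ used below is the standard one behind the Bott--Samelson construction.

\begin{prop}\label{p:rank2}
Let $T$ be a simple group of Lie type of twisted rank at least $2$, and let $N$ be the length of the longest element $w_0$ of its Weyl group. Then $T$ is $(4,4^NC)$-divisible.
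\end{prop}

\begin{proof}
Let $B$ be a Borel subgroup and fix a reduced expression $w_0=s_1\cdots s_N$. Set $P_j=B \cup Bs_jB$ and $q_j=|P_j:B|-1$. The number $Q=q_1\cdots q_N=|Bw_0B|/|B|$ is the order of a Sylow $p$-subgroup of $T$, so $|T| \geqs |B|Q \geqs Q^2$. Every element of the Weyl group is the product of a subword of $s_1\cdots s_N$, so the Bruhat decomposition gives
\begin{equation}\label{e:bs}
T=P_1P_2\cdots P_N, \qquad Q \leqs |T:B| \leqs \prod_{j=1}^N (q_j+1).
\end{equation}
A nonabelian composition factor of $P_j$ has the form ${\rm L}_2(r)$, ${\rm U}_3(r)$ or ${}^2B_2(r)$. By Theorem \ref{t:all}, Proposition \ref{p:u3} and Corollary \ref{c:comp}, each $P_j$ is $(4,C)$-divisible.

Let $\y$ be a distribution of $|T|$, ordered so that $y_1 \geqs y_2 \geqs y_3 \geqs y_4$. Then $y_1y_2 \geqs |T|^{1/2} \geqs Q$. Choose $a \in \{1,\ldots,N\}$ maximal such that $q_1\cdots q_{a-1} \leqs y_2$, and set
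\[
z_1=q_{a+1}\cdots q_N, \qquad z_2=q_1\cdots q_{a-1}, \qquad z_3=z_4=1.
\]
If $a=N$ then $z_1=1$. If $a<N$ then $z_2q_a>y_2$, so $z_1<Q/y_2 \leqs y_1$. Hence $z_i \leqs y_i$ for all $i$. Put $H=P_a$, so that $z_1z_2/2 \leqs |T:H| \leqs 2^Nz_1z_2$ by \eqref{e:bs}, and define
\[
Y_1=P_aP_{a-1}\cdots P_1, \qquad Y_2=P_aP_{a+1}\cdots P_N, \qquad Y_3=Y_4=T.
\]

We have $HY_i=Y_i$ for all $i$, and $T=Y_1^{-1}Y_2$ by \eqref{e:bs}. Given $g_1,\ldots,g_4 \in T$, write $g_1^{-1}g_2=u^{-1}v$ with $u \in Y_1$ and $v \in Y_2$. Then $x=ug_1^{-1}$ satisfies $xg_1=u$ and $xg_2=v$. Thus $(Y_i)$ is universal. Finally,
\[
|Y_1| \leqs |H|\prod_{j<a}(q_j+1) \leqs 2^{N-1}|H|z_2,
\]
so $\delta(Y_1) \leqs 2^N/z_1$, and in the same way $\delta(Y_2) \leqs 2^N/z_2$. Now apply Lemma \ref{l:orb} with $\Gamma=T$ acting on the right cosets of $H$, with $X_i$ the set of cosets contained in $Y_i$, and with $K=2^N$.
\end{proof}

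\begin{prop}\label{p:ree}
Every simple group ${}^2G_2(q)$ is $(3,C)$-divisible.
\end{prop}

\begin{proof}
Let $T={}^2G_2(q)$, so $|T|=q^3(q^3+1)(q-1)$. We use the action of $T$ on the Ree unital \cite{Lu2}. This has $q^3+1$ points and $q^2(q^2-q+1)$ blocks of size $q+1$, and any two points lie in a unique block. The group $T$ is transitive on points, with solvable stabilizers, and on blocks, with stabilizers isomorphic to $C_2 \times {\rm L}_2(q)$. All of these stabilizers are $(3,C)$-divisible, by Theorem \ref{t:all} and Corollary \ref{c:comp}.

Let $y_1 \geqs y_2 \geqs y_3$ be a distribution of $|T|$. If $y_1 \geqs q^3+1$, then we apply Lemma \ref{l:orb} to the set $\Omega$ of points, with $X_1$ a single point, $X_2=X_3=\Omega$ and $(z_i)=(q^3+1,1,1)$.

Now assume $y_1<q^3+1$. Then $y_2^2 \geqs y_2y_3>q^3(q-1)$, so $y_1 \geqs y_2 \geqs q^2/2$. Let $\Omega$ be the set of blocks, let $X_1=X_2$ be the set of blocks through a fixed point and let $X_3=\Omega$. This tuple is $T$-intersecting because any two points lie in a block. We have $\delta(X_1)=1/(q^2-q+1) \leqs 2/q^2$ and $|\Omega| \leqs q^4$. Hence Lemma \ref{l:orb} applies with $(z_i)=(q^2/2,q^2/2,1)$ and $K=4$.
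\end{proof}

\section{Proofs of Theorems \ref{t:three} and \ref{t:main}}\label{s:proofs}

\begin{thm}\label{t:simple}
For each $k$ there is a constant $C(k)$ such that every finite simple group that is not $k$-critical is $(k,C(k))$-divisible.
\end{thm}

\begin{proof}
For $k \geqs 5$ this is Theorem \ref{t:all}. Suppose $k=4$ and $T$ is not covered by that theorem. If $T$ has twisted rank at least $2$, then Proposition \ref{p:rank2} applies with $N \leqs 120$. Otherwise $T={\rm U}_3(q)$ or ${}^2G_2(q)$. The former is covered by Proposition \ref{p:u3} and the latter is $4$-critical. The cases $k=2,3$ now follow from Proposition \ref{p:ree} and Lemma \ref{l:basic}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take a composition series of $G$ and let $T=G_{j-1}/G_j$ be one of its factors. If $T$ is not $k$-critical, then the pair $(G_{j-1},G_j)$ is $(k,C(k))$-divisible by Theorem \ref{t:simple}.

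If $T$ is $k$-critical, of characteristic $p$, then we insert the preimage $S$ of a Sylow $p$-subgroup of $T$ into the series. The pair $(S,G_j)$ is $(k,64)$-divisible, and the order formulae show that $|S:G_j| \geqs |T|^{1/3}$. By hypothesis, $|G_{j-1}:S| \leqs |G|^{1/(3k)}$.

Let $J$ index the divisible pairs just described. Their indices have product $D \geqs |G|^{1/3}$, and every other pair has index at most $D^{1/k}$. By Lemma \ref{l:chain}, $G$ is $(k,\max\{64,C(k)\}^2)$-divisible, and Lemma \ref{l:basic}(i) completes the proof.
\end{proof}

There are no $3$-critical groups, so Theorem \ref{t:three} is the case $k=3$ of Theorem \ref{t:main}. Corollary \ref{c:lin} follows from Proposition \ref{p:lin} and Lemma \ref{l:basic}(i).

\begin{proof}[Proof of Corollary \ref{c:field}]
Only finitely many $k$-critical groups are defined over fields of size at most $m$. So either Theorem \ref{t:main} applies to $G$, or $|G|$ is bounded in terms of $k$ and $m$ and we may take $U=G$.
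\end{proof}

\section{Solvable groups}\label{s:sol}

By Corollary \ref{c:comp}, a solvable group satisfies $u_k(G) \leqs 64k|G|^{1-1/k}$. The factor $k$ comes from taking the union of the sets in a universal tuple. To remove it, we use a quotient of moderate size to decide which element $g_i$ is sent to which set. We call $\sum_i \delta(W_i)$ the \emph{weight} of a tuple $(W_i)$, and we set
\[
M=k^{k^2}.
\]
We will use the inequality $(2l^3)^{1/l} \leqs 4$, which holds for all integers $l \geqs 1$. The first lemma is a colored version of the random construction in \cite[Theorem 1.2]{ABS}.

\begin{lem}\label{l:rand}
Let $G$ be a group of order $n$, let $l \geqs 1$ and set $\rho_l=11(\log(en)/n)^{1/l}$.
\begin{itemize}
\item[{\rm (i)}] If $\rho_l \leqs 1$, then there is a tuple $(W_1,\ldots,W_l)$ of weight at most $2\rho_l$ such that every $l$-element subset of $G$ has a left translate $\{w_1,\ldots,w_l\}$ with $w_j \in W_j$ for all $j$.
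\item[{\rm (ii)}] In all cases, $G$ has an $l$-universal set of density at most $2\rho_l$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\rho=\rho_l$ and assume $\rho \leqs 1$, which forces $l \leqs n$. Independently for each element of $G$, give it color $j \in \{1,\ldots,l\}$ with probability $\rho/l$, and no color with probability $1-\rho$. Let $W_j$ be the set of elements of color $j$.

Fix an $l$-element set $S$. For each $x$, at most $l^2$ elements $x'$ satisfy $xS \cap x'S \ne \emptyset$, so $S$ has at least $n/l^2$ pairwise disjoint left translates. Each of them receives all $l$ colors with probability
\[
l!(\rho/l)^l \geqs (\rho/e)^l \geqs 4^l\log(en)/n \geqs 2l^3\log(en)/n,
\]
and these events are independent. So the probability that none of them does is at most $(en)^{-2l}$. Summing over the at most $n^l$ choices of $S$ gives a failure probability of at most $e^{-2}$. By Markov's inequality, the weight exceeds $2\rho$ with probability at most $1/2$. This proves (i). For (ii), take $\bigcup_j W_j$ if $\rho \leqs 1$, and take $G$ otherwise.
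\end{proof}

If $n \leqs M^2$, then $\log(en) \leqs 1+2k^2\log k \leqs 2k^3$. Consequently,
\begin{equation}\label{e:rho}
\rho_k \leqs 44\,n^{-1/k}, \qquad \rho_{k-1} \leqs 176\,n^{-1/(k-1)} \qquad (n \leqs M^2).
\end{equation}

\begin{lem}\label{l:weak}
Let $G$ be a group of order $n \geqs M$.
\begin{itemize}
\item[{\rm (i)}] If $n \leqs M^2$, then $G$ has a weakly universal $k$-tuple of weight at most $440\,n^{-1/k}$.
\item[{\rm (ii)}] If $G$ is cyclic, then it has a weakly universal $k$-tuple of weight at most $14080\,n^{-1/k}$.
\end{itemize}
\end{lem}

\begin{proof}
First consider (i). If $\rho_k>1$, then $k^k \leqs n^{1/k}<44$ by \eqref{e:rho}. So $k \leqs 3$, and the tuple $(G,\ldots,G)$ has weight at most $3 \leqs 132\,n^{-1/k}$.

Now assume $\rho_k \leqs 1$. Take $(W_1,\ldots,W_k)$ from Lemma \ref{l:rand}(i), and a $(k-1)$-universal set $W_0$ from Lemma \ref{l:rand}(ii). The tuple $(W_1 \cup W_0,\ldots,W_k \cup W_0)$ is weakly universal: if the $g_i$ are distinct we use $W_1,\ldots,W_k$, and if two of them coincide we translate them all into $W_0$. Since $n \geqs M$, we have $n^{-1/(k-1)} \leqs n^{-1/k}/k$. By \eqref{e:rho}, the weight is at most
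\[
2\rho_k+2k\rho_{k-1} \leqs (88+352)\,n^{-1/k}.
\]

For (ii), let $n'=M\lceil n/M \rceil$, so $n \leqs n'<2n$. The group $C_{n'}$ has a quotient of order $M$ with cyclic kernel. Combine the tuple from (i) for this quotient with a tuple in the kernel realizing $y_i=(n'/M)^{1/k}$ with error $8$. By Lemma \ref{l:glue}, we get a weakly universal tuple in $C_{n'}$ of weight at most $3520\,n^{-1/k}$. Now apply Lemma \ref{l:cyc}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sol}]
Call a finite group \emph{suitable} if it has a quotient of order at least $M$ that is cyclic or has order at most $M^2$. Let $N$ be a suitable solvable group and let $N/L$ be such a quotient. By Corollary \ref{c:comp}, $L$ has a universal tuple with all densities at most $64|L|^{-1/k}$. Combining it with Lemma \ref{l:weak} by means of Lemma \ref{l:glue}, and taking the union, we see that $N$ has a $k$-universal set of density at most
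\begin{equation}\label{e:suit}
14080 \cdot 64\,|N|^{-1/k}.
\end{equation}
Also, by Lemma \ref{l:rand}(ii) and \eqref{e:rho}, any group of order $n<M$ has a $k$-universal set of density at most $88\,n^{-1/k}$.

We may therefore assume $|G| \geqs M$. Choose consecutive terms $N>N_1$ of a chief series of $G$ with $|G:N|<M \leqs |G:N_1|$. If $|N:N_1|<M$, then $|G:N_1| \leqs M^2$. Thus $G$ is suitable and \eqref{e:suit} applies to $G$.

Otherwise $N/N_1$ is an elementary abelian $p$-group of order at least $M$. If $p \geqs M$, then $N$ has a cyclic quotient of order $p$. If $p<M$, then $N$ has a quotient whose order is the least power of $p$ that is at least $M$, and this order is at most $M^2$. So $N$ is suitable in both cases. Let $V$ be a $k$-universal set in $N$ satisfying \eqref{e:suit}, and let $W$ be the preimage of a $k$-universal set in $G/N$ of density at most $88|G:N|^{-1/k}$. By Lemma \ref{l:glue}, $V*W$ is $k$-universal in $G$, and its density is at most
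\[
88 \cdot 14080 \cdot 64\,|G|^{-1/k}<10^8\,|G|^{-1/k}. \qedhere
\]
\end{proof}

\section{$k \geqs 4$ and the critical groups}\label{s:rest}

By Theorem \ref{t:simple} and Corollary \ref{c:comp}, the first part of the question has a positive answer for a given $k$ provided that the $k$-critical groups are $(k,C)$-divisible for some $C=C(k)$. This is a statement about finitely many families of simple groups, each depending only on the field size $q$.

One such family is within reach of our method. If $q \geqs 4$ is even, then $G_2(q)$ is transitive on the nonzero vectors of its $6$-dimensional module, with stabilizer an extension of a $2$-group by ${\rm SL}_2(q)$. By Corollary \ref{c:trans}, Corollary \ref{c:comp} and Lemma \ref{l:chain}, it is $(k,C)$-divisible for all $k$, with $C$ absolute.

In general, however, Lemma \ref{l:orb} loses a factor equal to the number of orbits, and the natural modules have too many. For example, ${\rm SU}_3(q)$ has $q$ orbits on nonzero vectors. Passing to $1$-spaces, as in Proposition \ref{p:u3}, removes this difficulty, but it only produces densities that are integer powers of $q$ up to a constant factor.

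The smallest case that we cannot decide is $k=4$ with $G={}^2G_2(q)$. Here one needs density of order $q^{-7/4}$, while each construction in Proposition \ref{p:ree} uses a set of density $O(q^{-2})$ and so leaves too little for the other coordinates. We do not know whether $u_4(G)=O(|G|^{3/4})$ for these groups. Nor do we know whether the dependence on $k$ in Theorem \ref{t:main} and Corollary \ref{c:lin} can be removed.

\end{document}
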